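# A short proof of the finiteness of negative curves of high canonical degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciliberto and Roulleau bounded the canonical degree of a negative curve on a surface of non-negative Kodaira dimension, and deduced a finiteness theorem. Their proof rests on Miyaoka's orbibundle inequality. We prove their theorem, with the same constants, from textbook surface theory. The new step is an interpolation between two explicit bundles of 1-forms, along which both Chern classes vary linearly. It treats all curve singularities at once, and it also sharpens Miyaoka's inequality.

## 1. Introduction

Surfaces are smooth, complex and projective. Curves are reduced and irreducible. For a surface $X$ with canonical divisor $K$, put $a=3c_2(X)-K^2$. For a curve $C\subset X$ of geometric genus $g$, put
$$k=K\cdot C,\qquad h=g-1,\qquad \delta=p_a(C)-g,\qquad s=\#\operatorname{Sing}C .$$
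Then $s\le\delta$, and the adjunction formula reads
$$k+C^2=2h+2\delta. \tag{1}$$
The curve is *negative* if $C^2<0$.

**Theorem 1** (Ciliberto–Roulleau [CR, Theorem 1.1]).

(A) *Suppose $\kappa(X)\ge0$. If $a=0$, then $X$ contains no rational curve. Every negative curve $C\not\cong\mathbb P^1$ on $X$ satisfies*
$$k\le 3(g-1)+\tfrac34a+\tfrac14\sqrt{9a^2+24a(g-1)}. \tag{2}$$
*If moreover $g>1$, then $\beta=k/(g-1)$ satisfies*
$$\beta\le3+\tfrac34a+\tfrac14\sqrt{9a^2+24a}\le4+\tfrac32a, \tag{3}$$
*and if $\beta=3+\epsilon>3$, then*
$$g\le1+\frac{3a(\epsilon+1)}{2\epsilon^2}. \tag{4}$$

(B) *Suppose $\kappa(X)=2$. For every $\epsilon>0$, only finitely many negative curves on $X$ satisfy $k\ge(3+\epsilon)(g-1)>0$.*

### Previous work

The proof in [CR], like the earlier treatment of Shimura curves in [B+], is a deduction from Miyaoka's orbibundle inequality [M3, Theorem 1.3]. By (1), that inequality can be written
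$$a-2\alpha(k-3h)+\alpha^2(k-2h+\delta)\ge0\qquad(0\le\alpha\le1). \tag{M}$$

The difficulty lies in proving (M). Miyaoka constructs a bundle of forms with fractional poles on a cover of a log resolution. He then has to remove the excess contribution of the exceptional curves. For this he develops Zariski decompositions with prescribed support, replaces the bundle by a "nef reduction", applies a Chern class inequality with a correction term from the negative part, and estimates the resulting terms at the infinitely near points.

Sabatino's extension to open surfaces [Sa] follows the same route, which is the simplest I know of in the literature. Langer's earlier inequality [La, Theorem 0.1] requires $(X,\alpha C)$ to be log canonical and uses a theory of local orbifold Euler numbers.

### What is new

We give a direct proof of the following inequality.

**Theorem 2.** *Let $C$ be any curve on a surface $X$ with $\kappa(X)\ge0$. Then*
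$$a-2\alpha(k-3h)+\alpha^2(k-2h+s)\ge0\qquad(0\le\alpha\le1). \tag{5}$$

The proof writes down one bundle of holomorphic 1-forms, computes its Chern numbers, and applies the plain inequality $c_1^2\le3c_2$. It needs no Zariski decomposition with support, no nef reduction, no correction term and no local orbifold invariants. The only estimates on singularities are that a singular point has multiplicity at least 2, and that its number of branches is at most its multiplicity.

Inequality (5) implies (M), and is stronger whenever $s<\delta$. I have not found it in the literature, except at $\alpha=1$, where Lu and Miyaoka [LM, Theorem 1] have a better bound that counts only ordinary double and triple points.

The idea of fractional poles with a variable weight $\alpha$ is taken from [La] and [M3]. The non-vanishing of a logarithmic derivative along the exceptional locus is also used in [M3]. The new ingredient is the choice of bundle in §3.

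The inequality $c_1^2\le3c_2$ is needed in the following classical form, due to Miyaoka [M1, M2] and building on Bogomolov [Bo].

**Proposition 3.** *Let $S$ be a surface and $\mathcal W\subset\Omega^1_S$ a locally free subsheaf of rank two. If a positive multiple of $c_1(\mathcal W)$ is effective, then $c_1(\mathcal W)^2\le3c_2(\mathcal W)$.*

We prove this too, in §4, so no inequality of Bogomolov–Miyaoka–Yau type is assumed. We take for granted resolution of singularities for curves and surfaces, basic Chern class formulas, Riemann–Roch, Serre duality, the Hodge index theorem, the ordinary Zariski decomposition, and the closedness of global holomorphic 1-forms. See [BHPV] for background.

**Conventions.** A *cover* is a surjective morphism of surfaces, not necessarily finite. Every finite extension of the function field of a surface is realized by a cover. Divisors and bundles keep their names when pulled back. Intersection numbers and Chern numbers on a cover are divided by its degree, so pulling back does not change them.

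## 2. Theorem 2 implies Theorem 1

**Part (A).** Taking $\alpha=0$ in (5) gives $a\ge0$.

Suppose $a=0$. Dividing (5) by $\alpha$ and letting $\alpha\to0$ gives $k\le3h$ for every curve. A rational curve would then have $k\le-3$, hence $C^2>0$ by (1). It would be nef with $K\cdot C<0$, contradicting $\kappa(X)\ge0$.

Now let $a$ be arbitrary, let $C\not\cong\mathbb P^1$ be negative, and put $t=k-3h$. If $g=0$, then (1) gives $k\ge-1$, so $t>0$. If $g\ge1$ and $t\le0$, then (2) is trivial. So in proving (2) we may assume $t>0$.

Since $C\not\cong\mathbb P^1$, we have $h+s\ge0$. We may therefore take $\alpha=t/(t+h+s)$ in (5), which gives
$$t^2\le a(t+h+s).$$
By (1) and negativity, $2s\le2\delta<k-2h=t+h$. Hence
$$2t^2\le3a(t+h). \tag{6}$$
Solving this quadratic inequality for $t$ gives (2).

For $h\ge1$, dividing (2) by $h$ gives the first inequality in (3). The second follows from $9a^2+24a\le(3a+4)^2$. Substituting $t=\epsilon h$ in (6) gives (4).

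**Part (B).** The curves in question have $h\ge1$ and $t\ge\epsilon h$. By (6), $t\le\frac32a(1+1/\epsilon)$. Thus $k\le(1+3/\epsilon)t$ is bounded above, and by (1) so is $-C^2\le k$.

Since $K$ is big, we can write $\ell K\sim H+G$ with $\ell>0$, $H$ ample and $G$ effective. Apart from the finitely many components of $G$, our curves satisfy $0<H\cdot C\le\ell k$. So the quadratic form
$$q(v)=2(H\cdot v)^2/H^2-v^2$$
is bounded on their classes. By the Hodge index theorem, $q$ is positive definite on the lattice of numerical classes, so only finitely many classes occur. Distinct curves meet non-negatively, so each class contains at most one negative curve. ∎

## 3. Proof of Theorem 2

### 3.1. Interpolating between two bundles

**Lemma 4.** *Let $\mathcal A\subset\mathcal B$ be locally free sheaves of rank two on a surface $S$, such that the map $\mathcal A\to\mathcal B$ is non-zero on every fibre. Let $Z$ be the divisor of its determinant. Let $\theta\in[0,1]$ be a rational number such that $\theta Z$ has integer coefficients. Then*
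$$\mathcal V_\theta=\mathcal A+\mathcal B(-\theta Z)\subset\mathcal B$$
*is locally free, and $c_i(\mathcal V_\theta)=\theta\,c_i(\mathcal A)+(1-\theta)\,c_i(\mathcal B)$ for $i=1,2$.*

*Proof.* Locally, the matrix of the inclusion has an invertible entry. So there is a local basis $e_1,e_2$ of $\mathcal B$ with $\mathcal A=\langle e_1,ze_2\rangle$, where $z$ is an equation of $Z$. Then $\mathcal V_\theta=\langle e_1,we_2\rangle$, where $w$ is an equation of $\theta Z$.

Thus $\mathcal V_\theta$ is locally free, $Q=\mathcal B/\mathcal A$ is a line bundle on the scheme $Z$, and
$$0\to\mathcal V_\theta\to\mathcal B\to Q|_{\theta Z}\to0$$
is exact. Write $Z=\sum z_j\Gamma_j$ with the $\Gamma_j$ prime, and put $d=\sum z_j\deg(Q|_{\Gamma_j})$. Then $\chi(Q|_{\theta Z})=\theta d+\chi(\mathcal O_{\theta Z})$. Taking determinants and applying Riemann–Roch gives the usual formulas for an elementary modification:
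$$c_1(\mathcal V_\theta)=c_1(\mathcal B)-\theta Z,\qquad c_2(\mathcal V_\theta)=c_2(\mathcal B)+\theta\,\bigl(d-c_1(\mathcal B)\cdot Z\bigr).$$
Both are affine in $\theta$. Since $\mathcal V_0=\mathcal B$ and $\mathcal V_1=\mathcal A$, the lemma follows. ∎

### 3.2. The log resolution

Let $m$ be the sum of the multiplicities of $C$ at its $s$ singular points. Let $r$ be the total number of branches at these points, so that $r\le m$.

Blow up these $s$ points. Then keep blowing up singular points of the reduced total transform of $C$ until it is a simple normal crossing divisor $D$. Call the resulting morphism $\pi:Y\to X$.

Let $E_i$ be the total transform on $Y$ of the $i$-th exceptional curve. The $E_i$ have square $-1$, and are orthogonal to each other and to divisors pulled back from $X$. Let $n_i\ge2$ be the multiplicity of the reduced total transform of $C$ at the $i$-th centre. Then $K_Y=K+\sum E_i$ and $D=\pi^*C-\sum(n_i-1)E_i$.

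Define two effective divisors
$$F=E_1+\dots+E_s,\qquad R=D+\sum_iE_i=\pi^*C-\sum_i(n_i-2)E_i .$$
The support of $F$ is the whole exceptional locus, and $K_Y+D=K+R$. We have
$$K\cdot F=0,\qquad F^2=-s,\qquad K\cdot R=k,\qquad F\cdot R=m-2s. \tag{7}$$

The divisor $D$ consists of the normalization $\widetilde C$ of $C$ and $s$ disjoint trees of smooth rational curves, which meet $\widetilde C$ in $r$ points in all. So $p_a(D)=g+r-s$, and adjunction gives
$$k+R^2=(K_Y+D)\cdot D+\sum_i(n_i-2)\ \ge\ 2(h+r-s)+(m-2s). \tag{8}$$
In the last step we discarded the terms with $i>s$, which are non-negative.

### 3.3. Two bundles of forms

On $Y$, consider the sheaves of rational 1-forms
$$\mathcal A=(\pi^*\Omega_X^1)(F),\qquad \mathcal B=\Omega^1_Y(\log D).$$
Recall that $c_2(\mathcal B)$ is the topological Euler number $e(Y\setminus D)=e(X)-e(C)$. Since $e(C)=-2h-r+s$, we get
$$\begin{aligned}
c_1(\mathcal A)&=K+2F, & c_2(\mathcal A)&=c_2(X)-s,\\
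c_1(\mathcal B)&=K+R, & c_2(\mathcal B)&=c_2(X)-s+2h+r.
\end{aligned} \tag{9}$$

**Claim.** *We have $\mathcal A\subset\mathcal B$, and the inclusion is non-zero on every fibre. The divisor $Z$ of its determinant contains $\widetilde C$.*

*Proof.* Off $D$ the two sheaves agree. At a point of $\widetilde C$ outside $F$, choose coordinates with $D=\{y=0\}$. There $\mathcal A=\langle dx,dy\rangle$ and $\mathcal B=\langle dx,dy/y\rangle$. This proves the claim at such points and shows that $Z$ contains $\widetilde C$.

Now let $p$ be a point of $F$, and let $x,y$ be coordinates centred at $\pi(p)$. They generate the principal ideal $\mathcal O_Y(-F)$ at $p$. So we may assume that $x$ is an equation of $F$ and that $y=xv$ with $v$ regular at $p$. Then
$$\mathcal A=\Bigl\langle \frac{dx}x,\frac{dy}x\Bigr\rangle=\Bigl\langle \frac{dx}x,\,dv\Bigr\rangle .$$
Near $p$ the function $x$ vanishes only on $D$, so both generators lie in $\mathcal B$. The residue of $dx/x$ along a component of $F$ through $p$ is a positive integer. Hence $dx/x$ is non-zero in the fibre of $\mathcal B$ at $p$. ∎

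### 3.4. The interpolated bundle

By continuity, it suffices to prove (5) for rational $\alpha\in(0,1)$. Put $\theta=1-\alpha$, and let $\ell$ be its denominator.

Choose local equations for $F$ and $Z$ on finitely many Zariski open sets covering $Y$, and adjoin their $\ell$-th roots to $\mathbb C(Y)$. This gives a cover $S\to Y$ on which $\theta F$ and $\theta Z$ have integer coefficients. Lemma 4 applies to the pull-backs of $\mathcal A$ and $\mathcal B$. On $S$, define the rank two bundle
$$\mathcal W=\mathcal V_\theta(-\theta F)=\mathcal A(-\theta F)+\mathcal B(-\theta Z-\theta F).$$

We first check that $\mathcal W\subset\Omega^1_S$. Local sections of $\mathcal B$ are combinations of regular forms and logarithmic derivatives. As forms on $S$ they therefore have at most simple poles, and these lie over $D$. The divisor $\theta(Z+F)$ contains every curve over $D$, so $\mathcal B(-\theta Z-\theta F)\subset\Omega_S^1$. Local sections of $\mathcal A$ have poles only along $F$, and these are simple because $\mathcal A\subset\mathcal B$. So $\mathcal A(-\theta F)\subset\Omega_S^1$ as well.

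Next we compute the Chern classes. Lemma 4 and (9) give
$$c_1(\mathcal V_\theta)=K+\alpha R+2\theta F,\qquad c_2(\mathcal V_\theta)=c_2(X)-s+\alpha(2h+r).$$
Hence $c_1(\mathcal W)=K+\alpha R$. Since $\mathcal V_\theta=\mathcal W(\theta F)$, (7) gives
$$c_2(\mathcal V_\theta)=c_2(\mathcal W)+\alpha\theta(m-2s)-\theta^2s,$$
and therefore
$$c_2(\mathcal W)=c_2(X)+\alpha(2h+r-m)+\alpha^2(m-s).$$

A positive multiple of $K+\alpha R$ is effective, because $\kappa(X)\ge0$ and $R\ge0$. Proposition 3, followed by (8), now yields
$$\begin{aligned}
0&\le3c_2(\mathcal W)-c_1(\mathcal W)^2\\
&=a-2\alpha(k-3h)-3\alpha(m-r)+\alpha^2\,(3m-3s-R^2)\\
&\le a-2\alpha(k-3h)+\alpha^2(k-2h+s)-\alpha(3-2\alpha)(m-r).
\end{aligned}$$
Since $m\ge r$, this proves (5). ∎

## 4. Proof of Proposition 3

This is a version of the symmetric power argument of Bogomolov and Miyaoka. Write $c_i=c_i(\mathcal W)$ and $\Delta=4c_2-c_1^2$. We must show that $c_1^2\le3\Delta$. We use a standard consequence of Riemann–Roch:

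$(*)$ A $\mathbb Q$-divisor $\xi$ with $\xi^2>0$ and $\xi\cdot H>0$ for some nef $H$ is big.

**Step 1** (Bogomolov's lemma). *On a cover of $S$, no invertible subsheaf $L\subset\mathcal W$ is big.*

Otherwise some power $L^{\ell}$ has sections $\sigma_0,\sigma_1,\sigma_2$ such that $\sigma_1/\sigma_0$ and $\sigma_2/\sigma_0$ are algebraically independent. On a further cover, the $\sigma_i$ are $\ell$-th powers of sections of $L$. These sections are non-zero holomorphic 1-forms $\omega,u\omega,v\omega$, where $u,v$ are algebraically independent rational functions. All three forms are closed, so $du\wedge\omega=dv\wedge\omega=0$. Hence $du\wedge dv=0$, a contradiction.

**Step 2.** *Let $P$ and $H$ be nef $\mathbb Q$-divisors on $S$ with $P^2>3\Delta$, and let $\eta>0$. Then on some cover there is a divisor $\xi$ such that*
$$\xi^2\ge-\Delta,\qquad \xi\cdot H\ge-\tfrac13P\cdot H-\eta,\qquad \xi+c_1\text{ is not big}. \tag{10}$$

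The bundle $\mathcal U_n=(\operatorname{Sym}^{2n}\mathcal W)(-nc_1)$ is self-dual. Its Chern roots are $j\rho$ for $-n\le j\le n$, where $\rho$ is the difference of the Chern roots of $\mathcal W$, so that $\rho^2=-\Delta$. For sufficiently divisible $n$, Riemann–Roch gives
$$\chi\bigl(\mathcal U_n(nP/3)\bigr)=\tfrac19(P^2-3\Delta)\,n^3+O(n^2).$$
This is positive for large $n$. By Serre duality, $\mathcal U_n(M)$ then has a non-zero section for $M=nP/3$ or for $M=K_S-nP/3$. Take $n$ so large that $M\cdot H/n\le\frac13P\cdot H+\eta$ in either case.

At the generic point this section is a binary form of degree $2n$. On a suitable cover it splits into linear factors. The factors span saturated invertible subsheaves $L_1,\dots,L_{2n}\subset\mathcal W$, which are subbundles outside a finite set.

Outside that set, $L_1\otimes\dots\otimes L_{2n}$ is a subbundle of $\operatorname{Sym}^{2n}\mathcal W$. So our section is a section of the line bundle $\sum L_i-nc_1+M$ there, and it extends across the finite set. Putting $\xi_i=2L_i-c_1$, we find that the class $\frac12\sum\xi_i+M$ is effective. Hence $\xi_i\cdot H\ge-M\cdot H/n$ for some $i$. Take $\xi=\xi_i$; this gives the second condition in (10).

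The bundle $\mathcal W(-L_i)$ has a section with finitely many zeros, so
$$0\le4c_2(\mathcal W(-L_i))=\Delta+\xi^2 .$$
Finally, $\xi+c_1=2L_i$ is not big, by Step 1. This proves (10).

**Step 3.** *We have $\Delta\ge0$.*

Suppose $\Delta<0$. Apply Step 2 with $P=0$, $H$ ample and $\eta^2<-\Delta H^2$. Then $\xi^2\ge-\Delta>0$, and the Hodge index theorem gives $(\xi\cdot H)^2\ge\xi^2H^2>\eta^2$. Since $\xi\cdot H\ge-\eta$, it follows that $\xi\cdot H>0$. By $(*)$, $\xi$ is big. Then $\xi+c_1$ is big too, contradicting (10).

**Step 4.** *We have $c_1^2\le3\Delta$.*

Suppose not. Let $c_1=P+N$ be the Zariski decomposition. Then $P$ is nef, $N$ is effective, and $P^2\ge c_1^2>3\Delta\ge0$. Apply Step 2 with $H=P$. For $\eta$ small enough,
$$(\xi+P)\cdot P\ge\tfrac23P^2-\eta>0,\qquad(\xi+P)^2\ge\tfrac13P^2-\Delta-2\eta>0 .$$
By $(*)$, $\xi+P$ is big. Then $\xi+c_1=(\xi+P)+N$ is big too, contradicting (10). ∎

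This completes the proofs of Theorems 2 and 1.
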